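\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\sD}{\mathsf{D}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Hom}{\mathrm{Hom}}

\title{Birational versus stably birational classification for algebraic tori of dimensions $3$ and $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hoshi and Yamasaki classified the algebraic tori of dimensions $3$ and $4$ up to stable birational equivalence. In dimension $4$, those which are not stably rational fall into $128$ families. First, we prove over any field that in $106$ of these families stably birational tori are birational. This covers all nilpotent splitting groups and all maximal tori of adjoint groups of type $C_4$. Second, we show that in the other $22$ families a stable class contains at most two birational classes, and only one over a local field of residue characteristic at least $5$. Finally, over a field of characteristic not $2$ and of $2$-cohomological dimension at most $1$, we prove that all stably birational tori of dimension $3$ are birational.
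\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Let $k$ be a field with separable closure $k^s$ and absolute Galois group $\Gamma$. Let $T$ be an algebraic $k$-torus of dimension $n$ with character lattice $\widehat T$ and minimal splitting field $L$. The \emph{group of $T$} is $G=\mathrm{Gal}(L/k)$, regarded as a subgroup of $\GL(n,\bZ)$ up to conjugacy.

\begin{definition}
We write $T\approx T'$ if $T$ and $T'$ are birational over $k$. We write $T\sim T'$ if they are \emph{stably birational}, i.e.\ $T\times\bP^a\approx T'\times\bP^b$ for some $a,b$.
\end{definition}

One has $T\sim T'$ if and only if the flabby classes $[\widehat T]^{fl}$ and $[\widehat T']^{fl}$ agree \cite{CTS77,Vos98}. No such criterion is known for $\approx$.

Tori of dimension at most $2$ are rational \cite{Vos98}. In dimension $3$, Kunyavskii \cite{Kun90} found $15$ groups for which $T$ is not stably rational, and proved that all other tori are rational. In dimension $4$, Hoshi and Yamasaki \cite{HY17} determined the stably rational tori, and Lemire \cite{Lem15} proved that most of these are rational.

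The remaining tori were classified up to $\sim$ in \cite{HY}, whose notation we keep. Two finite matrix groups are \emph{weakly equivalent} if their flabby classes agree over some subdirect product. Stably birational tori have weakly equivalent groups.

\begin{theorem}[Hoshi and Yamasaki {\cite[Main theorems 1--5, Section 7]{HY}}]\label{thHY}
\leavevmode
\begin{enumerate}
\item The groups of the tori which are not stably rational are the $N_{3,i}$ in dimension $3$, and the $N_{31,i}$, $N_{4,i}$, $I_{4,i}$ in dimension $4$. The $N_{31,i}$ give products of tori of dimensions $3$ and $1$. The other lattices are indecomposable. These groups form weak classes ${\rm WSEC}_r$, with $1\le r\le 13$ in dimension $3$ and $1\le r\le128$ in dimension $4$.
\item Indecomposable tori in ${\rm WSEC}_r$ have the same abstract group ${\rm G}_r$. Stably birational ones of the same dimension have the same field $L$. Those with a given $L$ form $\lambda_r$ stable classes.
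\item If a group is boxed in \cite[Tables 2, 4, 5]{HY}, then stably birational tori with this group are isomorphic.
\item Restrict a flabby lattice in $[\widehat T]^{fl}$ to a Sylow $2$-subgroup, tensor with $\bZ_2$ and remove the permutation summands. The result is zero or indecomposable. Its rank $m_r$ depends only on $r$.
\end{enumerate}
\end{theorem}

We call ${\rm WSEC}_r$ \emph{class $r$}. We also use the tables of \cite{HY}: Tables 2--5 for the members of each class and for $\lambda_r$, Tables 6--8 for $H^1(G,[\widehat T]^{fl})$, Tables 14--15 for $m_r$, and the lists of subgroups in Section 3 there. No further machine computation is used.

\begin{problem}\label{prob}
Let $T$ and $T'$ be tori of the same dimension $n\le4$ which are not stably rational. Does $T\sim T'$ imply $T\approx T'$?
\end{problem}

Theorem \ref{thHY} (3) answers this when stable equivalence forces an isomorphism of indecomposable factors, which accounts for $54$ of the $128$ classes. In all other classes one needs birational maps between non-isomorphic tori. Put
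\[
\cE_2=\{10,12,59,64,65,67,88,101,103,104\},\qquad
\cE_3=\{52,\ 54,\dots,57,\ 68,\dots,74\}.
\]

\begin{theorem}[Main theorem 1]\label{main1}
Let $k$ be any field, and let $T\sim T'$ be $k$-tori of dimension $4$ in class $r$, $1\le r\le128$.
\begin{enumerate}
\item If $r$ is one of the $106$ values outside $\cE_2\cup\cE_3$, then $T\approx T'$.
\item For every $r$, the tori of dimension $4$ stably birational to $T$ form at most two birational classes.
\item We also have $T\approx T'$ if $r\in\cE_3$ and ${\rm char}\,k=3$, and if $r\in\{10,12\}$, ${\rm char}\,k\ne2$ and ${\rm cd}_2\,k\le1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $T\sim T'$ be $k$-tori of dimension $4$ which are not stably rational. Then $T\approx T'$ in each of the following cases:
\begin{enumerate}
\item the group of $T$ is nilpotent;
\item $T$ is a maximal torus of an adjoint group of type $C_4$;
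\item $k$ is a non-archimedean local field of residue characteristic at least $5$.
\end{enumerate}
\end{corollary}

In dimension $3$ the difficulty lies in classes $10$ and $12$. They consist of the quadratic twists of the norm one tori of quartic fields with Galois group $S_4$. Each stable class there consists of a torus and its twist by the discriminant.

\begin{theorem}[Main theorem 2]\label{main2}
Let ${\rm char}\,k\neq2$, and let $T\sim T'$ be $k$-tori of dimension $3$.
\begin{enumerate}
\item If ${\rm cd}_2\,k\le1$, for example if $k=\mathbb{C}(t)$ or $k=\mathbb{Q}^{\rm ab}$, then $T\approx T'$.
\item In general, $T\times\bP^2\approx T'\times\bP^2$.
\end{enumerate}
\end{theorem}

We do not settle Problem \ref{prob} completely. For $r\in\cE_2\cup\cE_3$ and general $k$, we do not know whether the two possible birational classes coincide.

Some of our maps have precedents. The transvections of Section \ref{S2} are analogues of the maps of Koll\'ar \cite{Kol05} and Hogadi \cite{Hog09} between products of conics or Severi--Brauer surfaces. The involution of Section \ref{S5} is a form of the link at a point of degree $3$ on a sextic del Pezzo surface \cite{Isk96,KY25}. The $2$-adic Krull--Schmidt argument of Section \ref{S4} follows \cite{Kun90,HY}. Divisors of degree $(1,1,1,1)$ were related to norm one tori, by degeneration, in \cite{KP21}. Section \ref{S6} uses their quotients by the Klein group.

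The paper is organized as follows. Section \ref{S2} constructs birational maps between tori whose character lattice is a root lattice $\sD_n$. Sections \ref{S3} and \ref{S4} show that these maps account for all stable equivalences among the subgroups of $N_{4,136}$. Section \ref{S5} treats the subgroups of $N_{4,105}$. Theorem \ref{main2} is proved in Section \ref{S6}, and Theorem \ref{main1} in Section \ref{S7}.

\section{Birational maps between tori of type $\sD_n$}\label{S2}

Let $W_n$ be the group of signed permutation matrices, and let $\sD_n\subset\bZ^n$ be the lattice of vectors with even coordinate sum. A \emph{presentation} of $T$ is an embedding $\rho:G\to W_n$ with $\widehat T\simeq\sD_n$.

A presentation makes $\Omega=\{1,\dots,n\}$ a $\Gamma$-set, which corresponds to an \'etale algebra $E$. The signs give a class $\delta\in H^1(\Gamma,\bF_2[\Omega])$, which corresponds to a quadratic \'etale algebra $E'/E$. Then
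\[
T=T(E,\delta)=R_{E/k}\bigl(R^{(1)}_{E'/E}\bG_m\bigr)/\mu_2 .
\]
The sequence $0\to\sD_n\to\sD_{n+1}\to\bZ\to0$ and Hilbert's Theorem 90 give
\begin{equation}\label{eq1}
T(E\times k,(\delta,1))\approx T(E,\delta)\times\bP^1 .
\end{equation}

A \emph{transvection} of $\bF_2[\Omega]$ is a map $1+f$, where $f$ is a $\Gamma$-map from the summand of one orbit to that of another orbit.

\begin{proposition}\label{pmove}
Let $n\le4$ and let $A$ be a $\Gamma$-automorphism of $\bF_2[\Omega]$. Then $T(E,\delta)\approx T(E,A\delta)$.
\end{proposition}

\begin{proof}
Suppose first that ${\rm char}\,k=2$. Represent $\delta$ by an element of $E$, and let $\theta^2+\theta=\delta$. The map $u\mapsto(u+\theta)/(u+\theta+1)$ is birational from $R_{E/k}\bG_a$ to $R_{E/k}(R^{(1)}_{E'/E}\bG_m)$. It turns the action of $\mu_2$ into the vector field $\sum(u_i^2+u_i+\delta_i)\partial/\partial u_i$. The linear map $u\mapsto Au$ carries this field to that of $A\delta$.

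Now let ${\rm char}\,k\ne2$ and represent $\delta$ in $E^\times$. The map $u\mapsto(u+\sqrt\delta)/(u-\sqrt\delta)$ shows that $T(E,\delta)$ is birational to the quotient of $R_{E/k}\bG_m$ by $u\mapsto\delta/u$. A $\Gamma$-automorphism $\widetilde A$ of $\bZ[\Omega]$ acts on $R_{E/k}\bG_m$ and carries this involution to $u\mapsto\widetilde A(\delta)/u$. So the assertion holds whenever $A$ lifts to $\bZ[\Omega]$, in particular for transvections and $\Gamma$-permutations.

These generate all automorphisms unless $\Omega$ is a single orbit of size $4$. If all orbits have size at most $2$, their endomorphism rings are $\bF_2$ or $\bF_2[C_2]$. These are local, and Gaussian elimination applies. If there is an orbit of size $3$, then $\bF_2[\Omega]=U\oplus\bF_2^{n-2}$ with $U$ simple. Permutations then give all automorphisms of $U$, and transvections generate $\GL(n-2,\bF_2)$.

Let $\Omega$ be transitive of size $4$. Every row of $A$ has the same odd number of nonzero entries. Hence $A=\pi$ or $A=\pi(1+J)$, where $\pi$ is a $\Gamma$-permutation and $J$ is the all-ones matrix. We have $(1+J)\delta=\delta N_{E/k}(\delta)$. Put
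\[
h(u)=\frac{{\rm Tr}_{E/k}(u)}{N_{E/k}(u)\,{\rm Tr}_{E/k}(\delta/u)},\qquad u'=h(u)\,u .
\]
Since $h$ is homogeneous of degree $-2$, the map $u\mapsto u'$ acts on a general line through $0$ by $t\mapsto c/t$. It is therefore birational. Since $h(u)h(\delta/u)=N_{E/k}(\delta)^{-1}$, it carries $u\mapsto\delta/u$ to $u'\mapsto\delta N_{E/k}(\delta)^{-1}/u'$.
\end{proof}

Let $H\le G$. For each $H$-orbit in $\Omega$, the parity of the number of sign changes on that orbit is a character of $H$. Let $I_\rho(H)$ be the group generated by these characters, and let $Z_\rho(H)$ be their common kernel.

\begin{corollary}\label{ccrit}
Let $n\le4$, and let $\rho,\rho':G\to W_n$ induce the same action on $\Omega$. If $Z_\rho(H)=Z_{\rho'}(H)$ for every point stabilizer $H$, then the two tori are birational.
\end{corollary}

\begin{proof}
The group $I_\rho(H)$ is the set of images of $\delta$ under the $H$-maps $\bF_2[\Omega]\to\bF_2$. By Shapiro's lemma, the hypothesis gives $a,b\in R={\rm End}_\Gamma\,\bF_2[\Omega]$ with $\delta'=a\delta$ and $\delta=b\delta'$. As $R$ is finite and $Ra+R(1-ba)=R$, some $A=a+t(1-ba)$ is a unit \cite[Lemma 6.4]{Bas64}. Then $A\delta=\delta'$.
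\end{proof}

Call an element of $W_n$ \emph{positive} if each of its cycles, fixed points included, has an even number of sign changes.

\begin{lemma}\label{lBr}
Let $H^+\le H$ be generated by the squares and the positive elements. Then $H^1(H,[\sD_n]^{fl})$ is dual to $Z_\rho(H)/H^+$.
\end{lemma}

\begin{proof}
This group consists of the classes in $H^2(H,\sD_n)$ which vanish on all cyclic subgroups \cite[Proposition 9.5]{CTS87}. The corresponding group for $\bZ^n$ is zero, since $\bZ^n$ defines a rational torus.

Use the sequence $0\to\sD_n\to\bZ^n\to\bF_2\to0$. The group $H^1(H,\bZ^n)$ is generated by the cocycles $g\mapsto gv-v$, where $v=\frac12\sum_{i\in O}e_i$ for an orbit $O$. So its image in $\Hom(H,\bF_2)$ is $I_\rho(H)$. Our group is thus
\[
\{c\in\Hom(H,\bF_2): c|_{\langle g\rangle}\in I_\rho(\langle g\rangle)\text{ for all }g\}\big/I_\rho(H).
\]
Finally, $I_\rho(\langle g\rangle)$ is zero if $g$ is positive, and is all of $\Hom(\langle g\rangle,\bF_2)$ otherwise.
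\end{proof}

We shall describe $\delta$ by listing one quadratic character for each orbit. An entry $b$ is an orbit of size $1$ with character $b$. An entry $\gamma_\kappa$ is an orbit of size $2$ with stabilizer $\ker\kappa$ and character $\gamma$ of $\ker\kappa$. Its corestriction is denoted by $\nu$. An entry $\delta_C$ is an orbit of size $3$ with cubic field $C$. Restrictions of characters of $\Gamma$ keep their names. The constituents of $c_\kappa$ over $\mathbb{Q}$ are then $c$ and $c\kappa$.

\section{The subgroups of $N_{4,136}$ with $m_r<20$}\label{S3}

Characters with different names in Table 1 are independent unless a relation is stated. Here $D_4$ is the dihedral group of order $8$.

\begin{center}\small
Table 1: Presentations in the classes $r\le13$\\[1mm]
\begin{tabular}{cllll}
$r$&${\rm G}_r$&dimension $3$&dimension $4$&number\\\hline
1&$C_2^2$&$[c_\kappa,\kappa]$&append $x\in\{1,\kappa\}$&2\\
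2&$C_2^3$&$[c_\kappa,b]$&append $x\in\{1,b\}$&2\\
3&$C_2^3$&$[a,b,c]$&append $x\in\{1,a,ab,abc\}$&4\\
4&$C_4\times C_2$&$[\gamma_\kappa,b]$, $\nu=\kappa$&append $x\in\langle b,\kappa\rangle$&4\\
5&$D_4$&$[\gamma_\kappa,b]$, $b\in\{\kappa,\kappa\nu\}$&append $x\in\langle\kappa,\nu\rangle$&7\\
6&$D_4\times C_2$&$[\gamma_\kappa,b]$&append $x\in\langle b,\nu\rangle$&4\\
9&$A_4\times C_2$&$[\delta_C]$, $a:=N_{C/k}\delta\ne1$&$[\delta_C,1]$, $[\delta_C,a]$, $[(a\delta)_C,a]$&3\\
11&$S_4$&as for $r=9$&as for $r=9$&3\\
13&$S_4\times C_2$&as for $r=9$&as for $r=9$&3
\end{tabular}
\end{center}

The third column is read off from \cite[Table 10]{HY}. Row 1 is $N_{3,1}$ by Lemma \ref{lBr}. So $W_3$ acting on $\sD_3$ is $N_{3,15}$, since the other group $N_{3,14}$ of order $48$ acts on the dual lattice. Inside it:
\begin{itemize}
\item $N_{3,10}$ is the only $A_4\times C_2$, and $N_{3,3}$ is its Sylow $2$-subgroup;
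\item $N_{3,7}=W_2\times W_1$, in which $N_{3,2}$ is the other $C_2^3$ and $N_{3,4}$ is the only $C_4\times C_2$;
\item $N_{3,5}$, $N_{3,6}$, $N_{3,12}$ are the subgroups $D_4$, $D_4$, $S_4$ containing $N_{3,1}$.
\end{itemize}

By Proposition \ref{pmove} and \eqref{eq1}, each torus of the fourth column is birational to the product of $\bP^1$ with a torus of the third column. In particular $W_4$, acting on $\sD_4$, has subgroups in class $9$. Of the two groups of order $384$ in \cite{HY}, it is therefore $N_{4,136}$.

\begin{proposition}\label{p13}
Let $r\le13$.
\begin{enumerate}
\item Every torus of dimension $4$ in class $r$ is birational to $T_3\times\bP^1$ for a torus $T_3$ of dimension $3$.
\item If $r\ne10,12$, stably birational tori of dimension $3$ in class $r$ are birational.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is clear for the $N_{31,i}$. Every $N_{4,i}$ with $r\le 13$ lies in $N_{4,136}$ and in one of the classes of Table 1. By \cite[Section 3]{HY}, the last column is the number of $\GL(4,\bZ)$-conjugacy classes of subgroups of $N_{4,136}$ in class $r$, decomposable ones included. So it suffices to see that the groups in each row are pairwise non-conjugate. We compare their constituents over $\mathbb{Q}$.

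For $r=1,2,3$, the shortest multiplicative relation among the four characters has a different length for each $x$. For $r=4,6$, either $x$ is trivial, or $x=\nu$ has elementary abelian kernel, or $x=b$ is repeated, or none of these holds.

For $r=5$, Lemma \ref{lBr} distinguishes the two Klein subgroups $\ker\kappa$ and $\ker\nu$. A conjugation therefore fixes all linear characters, and preserves the unordered pair $\{b,x\}$.

For $r=9,11,13$, only the first group has a trivial constituent. Of the other two, the constituent of degree $3$ is faithful for exactly one if $r=9,13$, and has trivial determinant for exactly one if $r=11$.

(2) The classes $1,7,8,9,11,13$ consist of one boxed group. For $r=2,\dots,6$ we have $\lambda_r=7,1,1,2,4$. It suffices to find at most $\lambda_r$ birational classes with a given $L$.

Corollary \ref{ccrit} gives one class for $r=3$. For $r=4,5,6$ it shows that the birational class depends only on $\kappa$ and $I_\rho(G)=\langle b,\nu\rangle$. Here $\ker\kappa$ is elementary abelian, which leaves $1,2,2$ choices. For $r=4,5$ the group $I_\rho(G)$ contains all quadratic characters. For $r=6$, $\nu$ is determined by $\kappa$, and there are two choices of $\langle b,\nu\rangle$.

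For $r=2$, the lattice is generated by the eigenvectors $e_1+e_2$, $e_1-e_2$, $2e_3$ and half their sum. So the torus depends only on the unordered basis $\{a_1,a_2,a_3\}=\{b,c,c\kappa\}$ of the character group, and any $a_i$ can play the role of $b$. A transvection replaces this basis by $\{a_i,a_ia_j,a_ia_l\}$. Each birational class thus contains at least $4$ of the $28$ bases.
\end{proof}

The dual lattice $\sD_4^\circ=\bZ^4+\bZ\cdot\frac12(1,1,1,1)$ contains the set $\Phi$ of the $24$ vectors $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$.

\begin{lemma}\label{lres}
For $G\le W_4$, the lattice $F=\bZ[\Phi]/\sD_4$ of rank $20$ represents $[\sD_4]^{fl}$. For a presentation $[\gamma_\kappa,(\kappa\nu)_{\kappa'}]$, with no independence assumed, $[\sD_4]^{fl}$ has a representative of rank $16$.
\end{lemma}

\begin{proof}
We must show that $\bZ[\Phi]^H\to(\sD_4^\circ)^H$ is onto for all $H\le G$. If $H$ fixes a non-integral vector, it fixes the element of $\Phi$ with the same signs. Every fixed integral vector is a sum of orbit sums of the $\pm e_i$. This proves the first assertion.

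In the second case $G$ lies in the group of the matrices $w\oplus\det(w)s$, with $w\in W_2$ and $s\in\{1,(34)\}$. In this group the stabilizer of $e_1$ preserves the pair $\frac12(1,1,1,1)$, $\frac12(1,-1,-1,-1)$, whose sum is $e_1$. So the orbit $\{\pm e_1,\pm e_2\}$ can be removed from $\Phi$.
\end{proof}

\begin{proposition}\label{psmall}
Stably birational tori of dimension $4$ in class $14$, $20$, $27$ or $87$ are birational.
\end{proposition}

\begin{proof}
\emph{Case $r=14$.} Consider $[c_\kappa,b,x]$ with $x\in\{\kappa,b\kappa\}$, so that $G\simeq C_2^3$. The two groups are distinguished by the determinant. Both have $G^+=1$ and $|Z_\rho(G)|=2$. By Lemma \ref{lBr} they are the two subgroups $C_2^3$ of $N_{4,136}$ with $H^1\ne0$, which are the members of class $14$. By Corollary \ref{ccrit}, the birational class depends only on the flag $Z_\rho(G)\subset\ker\kappa$. There are $21=\lambda_{14}$ flags.

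\emph{Case $r=20$.} Let $G=C_4\times C_2$, with Klein subgroup $\ker\kappa$. Consider $[\gamma_\kappa,\gamma'_\kappa]$, where $\gamma,\gamma'$ is a basis of the characters of $\ker\kappa$. This gives two groups, with constituents of degrees $2,2$ and $2,1,1$. Here $Z_\rho(G)=\ker\kappa$ and $|G^+|=2$. As before, $H^1\neq0$ identifies them as the two members of class $20$. Corollary \ref{ccrit} gives one birational class for each $L$.

\emph{Case $r=27$.} Consider $[\gamma_\kappa,x_{\kappa'}]$ with $x\in\{\kappa,\kappa\nu\}$, so that $G\simeq D_4\times C_2$. A transvection shows that these two tori are birational. They are not stably rational, because $\ker\nu\cap\ker\kappa'$ appears in row 1. By Lemma \ref{lres} we have $m_r\le16$, so they lie in class $6$, $23$ or $27$.

The second group has a linear constituent with kernel $C_4\times C_2$. The first has none, and neither has any group of row 6. Class $23$ has only one member. So our two groups are the two members of class $27$. Both are boxed, and the assertion follows.

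\emph{Case $r=87$.} Here $G\simeq\GL(2,\bF_3)$, whose outer automorphism group is generated by $g\mapsto\det(g)g$. An element of order $8$ of $W_4$ is a $4$-cycle with an odd number of sign changes, and its fourth power is $-1$. Hence $N_{E/k}\delta$ is the character $\det$. The only tori with a given $L$ are thus $T(E,\delta)$ and $T(E,\delta N_{E/k}\delta)$, and Proposition \ref{pmove} applies.
\end{proof}

\section{The subgroups of $N_{4,136}$ with $m_r=20$}\label{S4}

\begin{theorem}\label{t20}
Let $T\sim T'$ have presentations $\rho,\rho':G\to W_4$, and let $m_r=20$. Then $T\approx T'$.
\end{theorem}

\begin{proof}
\emph{Step 1: the character of $F$.} Let $F,F'$ be given by Lemma \ref{lres}. By Theorem \ref{thHY} (4), $F\otimes\bZ_2$ is indecomposable and is not a summand of a permutation lattice. The Krull--Schmidt theorem gives $F\otimes\bZ_2\simeq F'\otimes\bZ_2$. So the character $\psi$ of $F$ is the same for all presentations of tori stably birational to $T$.

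Counting fixed vectors in $\Phi$, we find
\[
\psi(g)=|\Omega^g|+\begin{cases}2^{c}&\text{if $g$ is positive with $c$ cycles,}\\0&\text{otherwise.}\end{cases}
\]
We use three consequences.
\begin{enumerate}
\item[(a)] $\psi(g)=10$ exactly when $g$ is positive and lies over a transposition. We call such $g$ a \emph{reflection}.
\item[(b)] An involution has $\psi=4$ exactly when it is diagonal or lies over a double transposition.
\item[(c)] If the image of $g$ in $S_4$ has order $2$, it is a transposition exactly when $\psi(g)\equiv2\pmod4$.
\end{enumerate}

\emph{Step 2: the diagonal subgroups.} Let $\Delta,\Delta'\lhd G$ be the subgroups which are diagonal under $\rho,\rho'$. Choose $\rho$, among the presentations of tori birational to $T$, with $|\Delta|$ maximal. Do the same for $\rho'$, and assume $|\Delta|\le|\Delta'|$. We show that $\Delta=\Delta'$ can be arranged.

Identify $G$ with $\rho(G)$, and suppose $\Delta'\not\subset\Delta$. By (b), after conjugating in $W_4$, the group $\Delta'$ contains the permutation matrix $g=(12)(34)$. Put $z={\rm diag}(-1,-1,1,1)$ and $z'=-z$.

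The set $\Phi$ is a union of three orthonormal frames: $\{\pm e_i\}$, and the sets $\Phi_+$, $\Phi_-$ of half-integral vectors with an even, respectively odd, number of minus signs. The element $g$ is diagonal in $\Phi_+$ and in no other frame.

Suppose that all of $\Delta'$ is diagonal in $\Phi_+$. Then $G$ preserves $\Phi_+$, since $\Delta'$ is normal. Taking a basis from $\Phi_+$ gives a new presentation of $T$ whose diagonal subgroup contains $\Delta'$. By maximality it equals $\Delta'$, and we are done.

This applies if $\Delta'\subset\{\pm1,\pm g\}$. It also applies if $\Delta'$ has an element over $(13)(24)$. That element commutes with $g$, so it is $\pm(13)(24)$, and $\Delta\cap\Delta'\subset\{\pm1\}$. Up to symmetry there remain $\Delta'=\langle g,z,z'\rangle$ and $\Delta'=\langle g,z\rangle$.

In the first case $\rho'(\Delta')$ is diagonal of order $8$, so it lies in class $3$. Then $\rho(\Delta')$ is conjugate to a group of row 3, by the proof of Proposition \ref{p13}. But $\rho(\Delta')$ has four distinct characters, and its eigenvectors span a sublattice of index $2$ in $\sD_4$. For a diagonal group with four distinct characters this index is $8$. This is a contradiction.

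Hence $\Delta'=\langle g,z\rangle$ and $|\Delta|\le4$. As $\langle z\rangle=\Delta\cap\Delta'$ is normal, the image of $G$ in $S_4$ is $\langle g\rangle$ or $\langle(12),(34)\rangle$.

\emph{Case 1: the image is $\langle g\rangle$.} Then $|G|\le8$, and $m_r=20$ forces $G\simeq C_2^3$. So $G=\langle g,z,z'\rangle$, with presentation $[\gamma_\kappa,\gamma'_\kappa]$. The transvection $\gamma'\mapsto\gamma\gamma'$ keeps $\Delta$ and makes $z$ act as $-1$. This leads to a case already treated.

\emph{Case 2: the image is $\langle(12),(34)\rangle$ and $z'\notin G$.} Write the presentation as $[\gamma_\kappa,\gamma'_{\kappa'}]$. The group $\ker\kappa'$ acts faithfully on $\langle e_1,e_2\rangle$, because the commutator of $g$ with a sign change of $e_3$ or $e_4$ is $z'$. Since $\gamma'(z)=1$, the character $\gamma'$ extends to $W_2/\langle z\rangle$. Thus $\gamma'\in\langle\kappa,\nu\rangle$.

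After a transvection, $\gamma'=1$ or $\gamma'=\kappa\nu$. In the first case $T$ is an extension of a torus of dimension $2$ by a quasi-trivial torus, so it is rational. In the second case $m_r\le16$ by Lemma \ref{lres}. So Case 2 does not occur.

\emph{Case 3: the image is $\langle(12),(34)\rangle$ and $z'\in G$.} Then $\Delta=\langle z,z'\rangle$ is central, $|G|=16$ and $|\Delta|=|\Delta'|$. Repeat the argument with $\rho$ and $\rho'$ exchanged. Either we are done, or $\rho'$ is also in Case 3.

In the latter event $\Delta\Delta'$ is central of index $2$, so $G$ is abelian. Therefore $G=\langle(12),z\rangle\times\langle(34),z'\rangle$. The product of its four reflections is $-1\in\Delta$. By (a) and symmetry, this product also lies in $\Delta'$. This contradicts $\Delta\cap\Delta'=\langle z\rangle$.

\emph{Step 3: the groups $Z_\rho(H)$.} Now $\Delta=\Delta'$. By (c), the two faithful actions of $G/\Delta$ on four points have the same character. Hence they are isomorphic, and we identify them. By Corollary \ref{ccrit}, it suffices to describe $Z_\rho(H)$, for a point stabilizer $H$, in terms of $\Omega$, $\psi$ and the flabby class.

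If $H\subset\Delta$, then $Z_\rho(H)=1$.

If $H$ has an orbit of size $3$, then $Z_\rho(H)$ is the intersection of $H$ with the Weyl group $W(\sD_3)\simeq S_4$. Its order is divisible by $3$. So it is generated by the elements of order $3$ and the reflections of $H$.

Otherwise we may assume that the image of $H$ is $\langle(12)\rangle$, and then $Z_\rho(H)=H\cap\langle(12),z\rangle$. If $H$ contains reflections, they generate $Z_\rho(H)$. If it contains none but has an element of order $4$, then $Z_\rho(H)=\langle z\rangle$ is generated by the squares of $H$.

In the remaining case $H^+=1$. By Lemma \ref{lBr}, a subgroup $H_1\le H$ has $H^1(H_1,F)\ne0$ exactly when $z\in H_1\not\subset\Delta$. So $Z_\rho(H)$ is trivial if there is no such $H_1$. Otherwise it is the intersection of $\Delta$ with all such $H_1$.
\end{proof}

\section{The subgroups of $N_{4,105}$}\label{S5}

The $19$ classes $46,\dots,57,68,\dots,74$ consist of the groups between $N_{4,57}\simeq C_3^2$ and its normalizer $N_{4,105}$. The lattice is the non-split extension of one $\bZ[\zeta_3]$ by another. It is the character lattice of
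\[
(S\times S)/\mu_3,\qquad S=\{x\in\bG_m^3:x_1x_2x_3=1\}.
\]
The group $N_{4,105}=(S_3\wr C_2)\times\{\pm1\}$ acts by permutations and by inversion.

We regard $S_3\wr C_2=\bF_3^2\rtimes W_2$ as the stabilizer of a pair of directions in ${\rm AGL}(2,\bF_3)$. A torus of these classes is then given by an affine action $\alpha:\Gamma\to\bF_3^2\rtimes W_2$ and a character $\chi:\Gamma\to\{\pm1\}$. If ${\rm char}\,k\ne3$, let $\varpi$ be the character of $\Gamma$ on $\mu_3$.

\begin{proposition}\label{p3}
Let $\alpha$ and $\alpha'$ be conjugate in ${\rm AGL}(2,\bF_3)$. The tori of $(\alpha,\chi)$ and $(\alpha',\chi)$ are birational in each of the following cases:
\begin{enumerate}
\item ${\rm char}\,k=3$;
\item the linear part of $\alpha$ is scalar;
\item the linear part has eigencharacters $1$ and $\epsilon\neq1$, and $\chi$ or $\varpi$ lies in $\{1,\epsilon\}$.
\end{enumerate}
\end{proposition}

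\begin{proof}
Write $g\in{\rm PGL}_2$ as $g(z)=(az+b)/(cz+d)$.

(1) Evaluation on $\bF_3$ identifies $S$ birationally with the surface $b^3-a^2b=d^3-c^2d$ in ${\rm PGL}_2$. Write $g^{-1}|_{\mu_3}=h=h_0+h_1z+h_2z^2$ modulo $z^3-1$. Then $h$ determines $g$, and
\[
h_0=\frac{c^2d-a^2b}{a^3-c^3},\qquad h(1)^3=\frac{d^3-b^3}{a^3-c^3}.
\]
So $S$ is birational to the additive group $\cS=\{h:h(1)^3=h_0\}$.

On $\cS$, the group $S_3$ acts by $h\mapsto\pm h+j$ with $j\in\bF_3$. The group $\mu_3$ and the inversion act by group automorphisms. Hence the action of $\bF_3^2\rtimes W_2$ on $(\cS\times\cS)/\mu_3$ extends to ${\rm AGL}(2,\bF_3)$ and commutes with the inversion. Conjugate homomorphisms give isomorphic twists.

(2) Assume from now on that ${\rm char}\,k\neq 3$. Let $\cS$ be the torus of maps $h:\mu_3\to\bG_m$ with product $1$. It is a form of $S$. Restriction to $\mu_3$ identifies $\cS$ birationally with the surface $a^3+b^3=c^3+d^3$ in ${\rm PGL}_2$, which is stable under $g\mapsto g^{-1}$.

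The group $\mathcal D=\{z\mapsto\zeta z^{\pm1}\}$ acts on the left by $h\mapsto\zeta h^{\pm1}$, and on the right by automorphisms of $\cS$. The map $g\mapsto g^{-1}$ exchanges these two actions. Apply it to both factors.

Our torus is then birational to a twist $P$ of $(\cS\otimes\bZ^2)/\mu_3$. Here $\mu_3$ and $\chi$ act by permuting the coordinates of $\cS$. The cocycle given by $\alpha$ takes values in $\mu_3^2\rtimes W_2$, which acts by translations and through $\bZ^2$. Its linear part is $\varpi$ times that of $\alpha$.

This last action extends to $\mu_3^2\rtimes\GL(2,\bZ)$. As $\GL(2,\bZ)\to\GL(2,\bF_3)$ is onto and $\pm1$ is central, (2) follows.

(3) There are two invariant pairs of directions. So we may assume that the linear part of $\alpha$ swaps the coordinates, and that $\alpha'=m\alpha m^{-1}$ with $m=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The matrix $m$ defines a finite map $P\to P'$ between the models from (2).

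The eigenlines in $\bZ^2$ have characters $\varpi$ and $\varpi\epsilon$. By hypothesis one of them, $\Lambda$, has character $\eta=1$ or $\eta=\varpi\chi$. Both $P$ and $P'$ map to the twist $B$ of $(\cS\otimes(\bZ^2/\Lambda))/\mu_3$. Their generic fibres are torsors under the same form $\cS_1$ of $\cS\otimes\Lambda$. Since $m$ acts on $\Lambda$ as $2$, their classes are $\xi$ and $2\xi$ for some $\xi$.

Modulo $3$-cycles, the Galois group of $k(B)$ acts on $\cS_1$ by inversion through $\eta$, and by a transposition $\tau$ through $\varpi\chi$. A Sylow $2$-subgroup of its image is thus trivial or conjugate to $\langle\tau\rangle$ or $\langle-\tau\rangle$. Each of these permutes a basis of the character lattice, so $3\xi=0$. The torsors $\xi$ and $2\xi=-\xi$ are isomorphic as varieties. Hence $P\approx P'$.
\end{proof}

\begin{proposition}\label{p3b}
The tori of $(\alpha,\chi)$ and $(\alpha',\chi')$ are stably birational if and only if $\chi=\chi'$ and $\alpha,\alpha'$ are conjugate in ${\rm AGL}(2,\bF_3)$. If the linear part is not scalar, the stable class contains at most two tori of dimension $4$.
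\end{proposition}

\begin{proof}
Equality of flabby classes depends only on the lattices. So sufficiency follows from Proposition \ref{p3} (1), applied to a $G$-extension of a field of characteristic $3$.

Consider the images of $(\alpha,\chi)$ up to conjugacy in ${\rm AGL}(2,\bF_3)\times\{\pm1\}$. The linear part is $1$, $\{\pm1\}$, a non-scalar $C_2$, $C_2^2$, $C_4$ or $D_4$. These give $2,3,3,4,3,4$ possibilities, $19$ in all. They map onto the $19$ weak classes, and hence bijectively. In particular, the weak class detects whether $\chi=1$.

Now let the two tori be stably birational, with common Galois group $G$. Apply the last remark to every subgroup containing $C_3^2$. This gives $\chi=\chi'$. Both affine planes are the coset space of a Sylow $2$-subgroup of $G$, with $C_3^2$ as group of translations. So $\alpha$ and $\alpha'$ are conjugate.

A torus in the stable class is therefore determined by an invariant pair of directions. A non-trivial element of ${\rm PGL}(2,\bF_3)=S_4$ fixes at most two pairs.
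\end{proof}

\section{Proof of Theorem \ref{main2} (Main theorem 2): dimension $3$}\label{S6}

By \cite{Kun90} and Proposition \ref{p13} (2), only classes $10$ and $12$ remain. Let $\mathcal G=S_4\times\{\pm1\}$ act on $M=\bZ^4/\bZ(1,1,1,1)$. Let $\theta$ be the automorphism $(s,e)\mapsto(s,e\,{\rm sgn}(s))$ of $\mathcal G$. Write $T_\varphi$ for the torus of $\varphi:\Gamma\to\mathcal G$.

The groups of the two classes are $S_4$, $\theta(S_4)$ and $\mathcal G$. We have ${\rm Out}(S_4)=1$ and ${\rm Out}(\mathcal G)=\langle\theta\rangle$. So we must compare $T_\varphi$ and $T_{\theta\varphi}$. Note that $k$ is infinite.

\begin{proof}[Proof of {\rm (1)}]
\emph{Step 1: a fourfold on which $\theta$ is realized.} Let $V=\{0,1,2,3\}$ be the Klein group, written additively. The rotation group $V\rtimes S_3$ acts on the conic $Y:y_1^2+y_2^2+y_3^2=0$. Index the coordinates $v_a$ of $Y^4$ by $a\in V$. For $a\ne b$ define
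\[
R_{ab}=\{v_a=g_{ab}v_b\},\qquad g_{0b}=0,\quad g_{b0}=b,\quad g_{ab}=b\ \ (a,b\ne0).
\]
Let $\omega\in S_3={\rm Aut}\,V$ have order $3$, and let $(h_0,h_1,h_2,h_3)=(0,1,3,2)$. The formulas
\[
(sv)_{s(a)}=sv_a\ \ (s\in S_3),\quad (\tau v)_{a+1}=h_av_a,\quad(\iota v)_a=av_a,\quad(jv)_a=\omega(a)v_a
\]
define automorphisms of $Y^4/V$, where $V$ acts diagonally.

The maps $s,\tau,\iota$ send $R_{ab}$ to $R_{s(a)s(b)}$, $R_{a+1,b+1}$, $R_{ba}$ respectively. A word in them which fixes every $R_{ab}$ lies in the diagonal $V$. So they define an action of $\mathcal G$ on $Y^4/V$, with $\iota=-1$.

On $Y^4/V$ the map $j$ commutes with $\tau$, $\iota$ and $\omega$. For a transposition $s$ we have $sjs^{-1}=j\iota$, because $\omega^2=\omega+1$. Thus conjugation by $j$ induces $\theta$.

Over $k^s$, let $\mathcal L$ be the system of divisors of degree $(1,1,1,1)$ whose equations are invariant under the quaternion group lifting $V$. Given $0\ne g\in V$, choose a coordinate $t$ on $Y$ in which $g$ is $t\mapsto-t$ and $V=\{t\mapsto\pm t^{\pm1}\}$. Then $\mathcal L$ is spanned by
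\[
1+t_0t_1t_2t_3,\quad t_0t_1+t_2t_3,\quad t_0t_2+t_1t_3,\quad t_0t_3+t_1t_2 .
\]
It is preserved by $\Gamma$, by $\mathcal G$, and by every $(c_a)\in V^4$ with $\sum c_a=0$, in particular by $j$. A general member $W$ is irreducible, since the first form is.

Choose functions $x_a$ with divisors $\sum_b(R_{ab}-R_{ba})$ and with $\prod x_a=1$. In the coordinate of $g=a+b$, the divisor $\pm(R_{ab}-R_{ba})$ is that of $(t_a-t_b)/(t_a+t_b)$ or of $(t_at_b-1)/(t_at_b+1)$. These functions transform by the character of $V$ with kernel $\langle a+b\rangle$. The three non-trivial characters have product $1$, so $x_a$ is $V$-invariant.

The divisors of the monomials in the $x_a$ form the $\mathcal G$-lattice $M$. Hence $x$ descends to a rational map from the twist $(Y^4/V)_\varphi$ to a torsor $P_\varphi$ under $T_\varphi$.

\emph{Step 2: $x$ is birational on $W/V$ for general $W\in\mathcal L$.} We work over $k^s$. For $c\in V^4$ let $C_c=\{(c_av)_a:v\in Y\}$. Suppose that the pairs $\{a,b\}$ with $q\in R_{ab}$ form a connected graph on $V$. Then the point $q$ lies on some $C_c$.

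There are $16$ curves $C_c$ with $\sum c_a=0$. On each, $\mathcal L$ cuts out the pencil $\langle1+t^4,t^2\rangle$. So $W$ meets it transversally in one free $V$-orbit.

If $\sum c_a\ne0$, then $C_c$ is equivalent to $\{(-t,t,t,t)\}$, on which $\mathcal L$ cuts out $1-t^4$. The points so obtained are base points of $\mathcal L$. In the coordinate of a suitable $g$, they have all $t_a\in\{0,\infty\}$ with an odd number of $\infty$.

At each of the four points of $W\cap C_0$, the only divisors $R_{ab}$ present are $R_{01},R_{02},R_{03}$. Hence $1/x_1,1/x_2,1/x_3$ are local coordinates on $W$ there, and $x$ is generically finite.

Let $w$ be the valuation of $k^s(x)$ given by the order at the origin in these three coordinates. Its values on $(x_0,\dots,x_3)$ are $(3,-1,-1,-1)$. It has exactly one extension centred at each of the four points, with ramification index and residue degree $1$. Since $w$ is divisorial, $[k^s(W):k^s(x)]=4$ follows once we exclude other extensions.

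Let an extension have centre $q$. Then
\begin{equation}\label{eq2}
(3,-1,-1,-1)=\sum n_{ab}(e_a-e_b),
\end{equation}
where the sum is over the $R_{ab}$ containing $q$, and all $n_{ab}>0$. No proper partial sum of the left side vanishes. So the graph is connected, and $q\in W\cap C_c$ for some $c$.

The $16$ curves with $\sum c_a=0$ form the $\mathcal G$-orbits of $C_0$ and $jC_0$, each of size $8$. On $jC_0$ the vertex $0$ is isolated, so the second orbit is excluded. The first orbit gives the $8$ stars directed out of or into a vertex. Only the star of $C_0$ matches the signs in \eqref{eq2}.

Up to $\mathcal G$ and $V$, there are two base points to consider. We write them in the coordinate of $g=1$.
\begin{itemize}
\item The point $(\infty,0,0,0)$ lies on $R_{20},R_{30},R_{21},R_{31}$. For it and its $\mathcal G$-images, the right side of \eqref{eq2} has two positive entries. So these points are excluded.
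\item The point $(0,0,\infty,0)$ lies on $R_{01},R_{10},R_{23},R_{32},R_{20},R_{03},R_{31},R_{12}$. The corresponding vectors $e_a-e_b$ have sum $0$. So after blowing up the point, \eqref{eq2} holds with the strict transforms in place of the $R_{ab}$. In the local coordinates $t_0,t_1,1/t_2,t_3$, each of these divisors equates two coordinates up to sign. By connectedness, the new centre is one of the points $(\pm1:\pm1:\pm1:\pm1)$ of the exceptional divisor. The four forms spanning $\mathcal L$ have independent linear parts here, so a general $W$ avoids these points.
\end{itemize}
Thus $x$ has degree $4$ on $W$, and degree $1$ on $W/V$.

\emph{Step 3: descent.} The map $j$ gives a $k$-isomorphism $(Y^4/V)_\varphi\simeq(Y^4/V)_{\theta\varphi}$ which preserves the twist of $\mathcal L$. This twist is a Severi--Brauer threefold. It is split because ${\rm cd}_2\,k\le1$. By Step 2, a general $k$-member is birational both to $P_\varphi$ and to $P_{\theta\varphi}$.

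The restriction of $M$ to a Sylow $3$-subgroup is a permutation lattice, so $H^1(k,T_\varphi)$ is killed by $16$. It is also $2$-divisible, because $H^2(k,T_\varphi[2])=0$. So $P_\varphi$ is trivial, and likewise $P_{\theta\varphi}$.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
Identify $\mathcal G$ with $W_3$, and $M$ with $\{m\in\bZ^3:m_1\equiv m_2\equiv m_3 \bmod 2\}$. Then $\varphi$ gives a cubic field $C$ and an element $\delta\in C^\times$. The homomorphism $\theta\varphi$ gives $C$ and $d\delta$, where $d$ is the discriminant of $C$.

As in Proposition \ref{pmove}, $T_\varphi$ is birational to $R_{C/k}\bG_m/V$. Here a nonzero element of the twisted Klein group $V$ acts by $u_i\mapsto\delta_i/u_i$ on two of the coordinates. Let it change the signs of the same two coordinates $y_i$ of $\bP(C)$. This action is linear, so $(R_{C/k}\bG_m\times\bP(C))/V\approx T_\varphi\times\bP^2$.

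For $(i,j,l)$ in cyclic order put
\[
u_i'=u_i\sqrt d\,\frac{y_j+y_l}{y_j-y_l}.
\]
The map $(u,y)\mapsto(u',y)$ is birational and defined over $k$. It carries the action of $V$ for $\delta$ to the action for $d\delta$.
\end{proof}

\section{Proofs of Theorem \ref{main1} (Main theorem 1) and Corollary \ref{cor}}\label{S7}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) The classes $r\le13$, $r\ne10,12$, are covered by Proposition \ref{p13}. The classes $r\ge14$ meeting $N_{4,136}$ are
\[
14\text{--}45,\ 61,\ 63,\ 66,\ 75\text{--}79,\ 81\text{--}87,\ 89\text{--}95,\ 97,\ 99,\ 100,\ 102,\ 105,
\]
and all their members lie in $N_{4,136}$. Theorem \ref{t20} covers those with $m_r=20$. The others are $14,20,27,87$, treated in Proposition \ref{psmall}, and $16,21,23,31,75,77,79$, each of which is a single boxed group.

The classes $58,60,62,80,96,98$ and $106$--$128$ are also single boxed groups. In classes $46,47,50,51,53$ the linear part of $\alpha$ is scalar. In classes $48,49$ we have $G\simeq S_3\times C_3$, so the eigencharacters are $1,\epsilon$ and $\chi\in\{1,\epsilon\}$. Propositions \ref{p3} and \ref{p3b} apply to these seven classes.

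(3) This follows from Propositions \ref{p3} (1) and \ref{p3b}, and from Proposition \ref{p13} (1) with Theorem \ref{main2}.

(2) For $r\in\cE_3$ use Proposition \ref{p3b}. For $r=10,12$ use Proposition \ref{p13} (1) and the beginning of Section \ref{S6}. Class $65$ consists of two boxed groups.

Each remaining class has one member $G$. So ${\rm Aut}(G)$ permutes transitively the tori with a given $L$, and it suffices to find at most $2\lambda_r$ such tori. For $r=59,64,67,88$ we have $|{\rm Out}(G)|=2,2,24,2$, which is $2\lambda_r$.

For $r=101,103,104$, the group $G$ has index $2,2,1$ in $N_{4,135}$. The latter is $W_4$ acting on $M=\sD_4^\circ$, because the two classes of subgroups of index $3$ in ${\rm Aut}(\sD_4)=W(F_4)$ are exchanged by duality. The extraspecial group $Q=O_2(W(F_4))$ equals $O_2(O^2(G))$, so it is characteristic in $G$.

The group $Q$ has a unique faithful irreducible representation. So the rational representations of our tori differ by quadratic characters of $G/Q$. There are $2,2,4$ of these, that is, $2\lambda_r$.

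Suppose that two of the tori have the same rational representation. Their lattices are $M$ and $uM$, where $u$ normalizes $G$, and hence $Q$. Modulo scalars, $W(F_4)$ has index $2$ in the normalizer of $Q$, because $|{\rm Out}(Q)|=72$. So $uM$ is a multiple of $M$ or of $\sD_4$. The second possibility would make $G$ conjugate to a subgroup of $N_{4,136}$, which it is not. Hence the two tori are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group of $T$ maps onto ${\rm G}_r$, and ${\rm G}_r$ is not nilpotent for $r\in\cE_2\cup\cE_3$. This proves (1). In case (2) the group of $T$ lies in $N_{4,136}$, so again $r\notin\cE_2\cup\cE_3$.

In case (3), suppose that $r\in\cE_2\cup\cE_3$. Then $|G|=2^a3^b$, so $L/k$ is tame. Hence $[G,G]$ lies in the cyclic inertia group, on which $\Gamma$ acts by the cyclotomic character. The only such ${\rm G}_r$ with cyclic commutator subgroup is ${\rm G}_{52}=S_3\times C_6$. There the linear part has eigencharacters $1,\epsilon$, and $\Gamma$ acts on $[G,G]\simeq C_3$ by $\epsilon$. So $\varpi=\epsilon$, and Propositions \ref{p3} (3) and \ref{p3b} apply.
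\end{proof}

\end{document}
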